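\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\dv}{div}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Greatest Common Divisors and Numerically Parallel Divisors via the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
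We give a short proof of the inequalities of Huang and Levin for greatest common divisors at integral points on the complement of $n+1$ numerically parallel divisors in a variety of dimension $n$. The original proof combines Vojta's theorem on semiabelian varieties, Laurent's theorem, and Levin's inequalities on $\Gm^n$. We use none of these. The only result of Diophantine approximation needed is the Subspace Theorem.
\end{abstract}

\section{Introduction}

We consider two related statements: an upper bound for generalized greatest common divisors at integral points, and a restriction on the boundary of a variety whose integral points are Zariski dense. The second is needed to prove the first. We show that both follow from one dimension count and the Subspace Theorem.

\subsection{GCD Inequalities}

The subject goes back to the following result from 2003.

\begin{theorem}[Bugeaud, Corvaja, Zannier \cite{BCZ}]
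If the integers $a,b\ge2$ are multiplicatively independent, then $\log\gcd(a^n-1,b^n-1)=o(n)$.
\end{theorem}

Corvaja and Zannier \cite{CZ05} treated polynomials in two $S$-units, and Silverman \cite{Sil05} recognized the left-hand side as the height attached to a subscheme of codimension two. Levin \cite{Lev19} settled the case of any number of $S$-units, that is, of the coordinate hyperplanes in $\bP^n$. Using the Ru--Vojta inequality, Wang and Yasufuku \cite{WY} passed to ample numerically parallel divisors in general position on a Cohen--Macaulay variety. Huang and Levin \cite{HL} dispensed with ampleness, general position and the Cohen--Macaulay condition. Their results concern the following {\bf general setup}, where everything is defined over a number field $k$.

\begin{center}
\begin{tabular}{p{2.4cm}p{11cm}}
$X$ & an $n$-dimensional projective variety.\\
$D_0,\dots,D_n$ & effective Cartier divisors, $\bZ$-linearly independent on the normalization of $X$, with $d_jD_i\equiv d_iD_j$ for some integers $d_i>0$.\\
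$Y$ & a closed subscheme with $\dim Y\le n-2$.\\
$S$ & a finite set of places of $k$ that includes the infinite ones.\\
$R$ & a $(D_0+\dots+D_n,S)$-integral subset of $X(k)$.
\end{tabular}
\end{center}

Write $h_Y=m_{Y,S}+N_{Y,S}$, where $m_{Y,S}$ and $N_{Y,S}$ are the sums of the local heights $\lambda_{Y,v}$ over $v\in S$ and over $v\notin S$. We reprove the following two theorems.

\begin{theorem}[Huang, Levin \cite{HL}]\label{thm:height}
In the general setup, let $Y$ be disjoint from $\bigcap_{j\ne i}\Supp D_j$ for each $i$. For every big divisor $A$ and every $\varepsilon>0$,
\[
h_Y(P)<\varepsilon h_A(P)
\]
for all $P\in R$ outside a proper Zariski closed subset of $X$.
\end{theorem}

The counting function needs no condition on the position of $Y$.

\begin{theorem}[Huang, Levin \cite{HL}]\label{thm:count}
In the general setup, for every big divisor $A$ and every $\varepsilon>0$,
\[
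N_{Y,S}(P)<\varepsilon h_A(P)
\]
for all $P\in R$ outside a proper Zariski closed subset of $X$.
\end{theorem}

In \cite{HL} the $D_i$ are required to be independent in the group of Cartier divisors of $X$. For normal $X$ this is exactly our hypothesis. For nonnormal $X$ it has to be read on the normalization, since under the literal reading both theorems are false (Example \ref{ex:node}). Our hypothesis holds whenever the Weil divisors underlying the $D_i$ are independent.

\subsection{The Method and Its Sources}

The proof in \cite{HL} is a reduction to three substantial results. Vojta's theorem on semiabelian varieties \cite{Voj96}, proved by the Faltings--Vojta method, turns numerical equivalence into linear equivalence. Laurent's theorem \cite{Lau} shows that the resulting map to $\Gm^n$ is dominant. The inequalities of \cite{Lev19} are then pulled back along this map.

Our starting point is that linear equivalence is not needed. Scale the $D_i$ to be numerically equivalent. The monomials of degree $m$ in their canonical sections lie in different line bundles. We move them into a single bundle by multiplying by sections in a numerical class $H$ that does not depend on $m$. The proof then has three steps.
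\begin{enumerate}
\item Suppose that the twisted monomials are linearly independent. Apply the Subspace Theorem to the combinations that vanish to order $t$ along $Y$. This bounds the relevant part of $h_Y$ asymptotically by $h_H/t$, and $t$ is arbitrary (Lemma \ref{lem:main}).
\item Independent twisted monomials exist if the logarithmic forms attached to the divisors $D_i-D_0$ have nonzero wedge product (Lemma \ref{lem:monomials}).
\item If the wedge product is zero, there is a quotient of $X$ with too many boundary divisors for its dimension (Lemma \ref{lem:descent}). There the estimate of the first step rules out a dense set of integral points (Lemma \ref{lem:nondeg}).
\end{enumerate}
Thus the Faltings--Vojta method disappears, and only the Subspace Theorem remains, on which \cite{Lau} and \cite{Lev19} already depend. The geometric tools are standard: resolution of singularities, Fujita vanishing, the Picard variety, and flat metrics on numerically trivial line bundles. Nothing here uses the recently announced proofs of Vojta's conjecture described in \cite{Lev26}.

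Several ideas are borrowed. The dimension count and the choice of bases in Lemma \ref{lem:main}(a) are adapted from \cite{Lev19}, which builds on \cite{CZ05}. High-order vanishing along $Y$ is used in \cite{WY}, and an auxiliary ample twist is used to handle numerical equivalence in \cite{Lev14}. For curves, Lemmas \ref{lem:main}(b) and \ref{lem:nondeg} are a variant of Corvaja and Zannier's proof of Siegel's theorem \cite{CZ02}. The logarithmic forms are classical. Pereira \cite{Per06} used them to reprove Totaro's fibration theorem \cite{Tot}, of which Lemma \ref{lem:descent} is an analogue in higher rank. Differentiating a minimal relation and comparing residues is familiar from Ax \cite{Ax}, and the proof of Lemma \ref{lem:monomials} is modeled on Bergman's logarithmic limit sets \cite{Ber}.

\subsection{Outline of the Paper}

Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:forms} contains the two geometric lemmas. The arithmetic argument occupies Section \ref{sec:proofs}.

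\section{Background and Notation}\label{sec:background}

Varieties are projective and geometrically integral. Varieties, morphisms, divisors and sections are defined over $k$ unless we say otherwise, and we fix an embedding $k\subset\bC$. Divisors are Cartier, and $\equiv$ is numerical equivalence. The closed subschemes $Y+Y'$, $Y\cap Y'$ and $tY$ have ideal sheaves $\mathcal I_Y\mathcal I_{Y'}$, $\mathcal I_Y+\mathcal I_{Y'}$ and $\mathcal I_Y^t$.

Let $\dim X\ge1$. A sequence $(P_j)$ in $X(k)$ is \emph{generic} if each proper closed subset contains only finitely many of its terms. We discard finitely many terms whenever convenient. As $X$ has countably many closed subsets, every Zariski dense subset of $X(k)$ contains a generic sequence.

Fix a generic sequence and a big divisor $A$. By Kodaira's lemma and Northcott's theorem, $h_A(P_j)\to\infty$, and the height of $P_j$ with respect to any divisor or proper closed subscheme is $O(h_A(P_j))$. To avoid passing repeatedly to subsequences, we take limits along a fixed nonprincipal ultrafilter. For a closed subscheme $Y\subsetneq X$, a divisor $L$ and $v\in S$, put
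\[
\lambda_v(Y)=\lim_j\frac{\lambda_{Y,v}(P_j)}{h_A(P_j)},\qquad
N(Y)=\lim_j\frac{N_{Y,S}(P_j)}{h_A(P_j)},\qquad
h(L)=\lim_j\frac{h_L(P_j)}{h_A(P_j)}.
\]
For a nonzero section $f$ of a line bundle, write $\lambda_v(f)=\lambda_v(\dv f)$. Silverman's height machine \cite{Sil87} gives the following rules.
\begin{enumerate}
\item[(H1)] The functions $\lambda_v$ and $N$ are nonnegative, additive, monotone under inclusion, and zero on the empty subscheme. Also $\lambda_v(Y\cap Y')=\min\{\lambda_v(Y),\lambda_v(Y')\}$. We extend $\lambda_v$ additively to all divisors.
\item[(H2)] The function $h$ is additive, and $h(L)=\sum_{v\in S}\lambda_v(L)+N(L)$ for effective $L$.
\item[(H3)] If $L$ is big, then $h(L)>0$. Hence $h(\Delta)=0$ for $\Delta\equiv0$, because $A+t\Delta$ is big for all $t\in\bZ$.
\item[(H4)] These numbers are unchanged if all the data are pulled back by a birational morphism.
\end{enumerate}

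\begin{theorem}[Subspace Theorem of Schmidt and Schlickewei {\cite[Th.~7.2.2]{BG}}]\label{thm:subspace}
For each $v\in S$, let $\ell_{v,1},\dots,\ell_{v,q}$ be independent linear forms over $k$ in $q$ variables, and let $\varepsilon>0$. For all $x\in\bP^{q-1}(k)$ outside finitely many hyperplanes,
\[
\sum_{v\in S}\sum_{i=1}^q\log\frac{\max_l|x_l|_v}{|\ell_{v,i}(x)|_v}\le(q+\varepsilon)h_{\cO(1)}(x)+O(1).
\]
\end{theorem}

In our notation it takes the following form.

\begin{lemma}\label{lem:subspace}
Let $V\subset H^0(X,L)$ be a space of dimension $q\ge1$ whose members vanish on a closed subscheme $T$, possibly empty. For each $v\in S$, let $\mathcal B_v$ be a basis of $V$. Then
\[
\sum_{v\in S}\sum_{f\in\mathcal B_v}\lambda_v(f)\le q\bigl(h(L)-N(T)\bigr).
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $T$ to be the base scheme of $V$. Let $\psi:X\dashrightarrow\bP^{q-1}$ be the map given by $V$. Each hyperplane contains only finitely many terms $\psi(P_j)$, so Theorem \ref{thm:subspace} applies to $\psi(P_j)$ for large $j$. Up to $O(1)$, the term corresponding to $f\in\mathcal B_v$ is $\lambda_{\dv f,v}(P_j)-\lambda_{T,v}(P_j)$, and the height of $\psi(P_j)$ is $h_L(P_j)-h_T(P_j)$. Divide by $h_A(P_j)$, take the limit, and let $\varepsilon\to0$. The quantity $q\sum_{v\in S}\lambda_v(T)$ cancels from the two sides.
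\end{proof}

We use three facts about a coherent sheaf $\mathcal F$ on a projective scheme $T$. First, $h^0(\mathcal F(mL))=O(m^{\dim T})$ for every line bundle $L$ \cite[Ex.~1.2.33]{Laz}. Second, $\chi(\mathcal F(L))$ depends only on the numerical class of $L$ \cite[Th.~9.6.3]{Kle}. The third is Fujita's vanishing theorem \cite[Th.~1.4.35]{Laz}: if $G$ is a sufficiently large multiple of an ample divisor, then $H^i(\mathcal F(G+L))=0$ for all $i>0$ and all nef $L$.

By Fujita's theorem and Castelnuovo--Mumford regularity \cite[Th.~1.8.5]{Laz}, every variety has a divisor $H$ such that
\begin{equation}\label{eq:H}
H+\Delta\ \text{ is globally generated for all }\Delta\equiv0.
\end{equation}
The letter $H$ always denotes such a divisor, chosen to be effective.

\begin{lemma}\label{lem:growth}
Let $D_0,\dots,D_r$, $r\ge1$, be numerically equivalent effective divisors on $X$. If $T$ is a closed subscheme with $T\cap D_1\cap\dots\cap D_r=\emptyset$, then $h^0(T,H+mD_0)=O(m^{r-1})$.
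\end{lemma}

\begin{proof}
No curve in $T$ lies in every $D_i$, so $D_0|_T$ is nef. Take a sufficiently ample effective divisor $G$ that avoids the associated points of $T$. By Fujita's theorem, for $m\ge0$,
\[
h^0(T,H+mD_0)\le h^0(T,G+H+mD_0)=\chi(T,G+H+mD_0)=:p(m).
\]
The Koszul complex of the canonical sections of $D_1,\dots,D_r$ is exact on $T$. Taking Euler characteristics gives $\sum_i(-1)^i\binom ri p(m-i)=0$, so the polynomial $p$ has degree less than $r$.
\end{proof}

\section{Logarithmic Forms and Twisted Monomials}\label{sec:forms}

Let $\Delta\equiv0$ be a divisor on a smooth complex projective variety. A multiple of $\Delta$ is algebraically trivial \cite[Th.~9.6.3]{Kle}, so its real Chern class is zero. By the $\partial\bar\partial$-lemma, $\cO(\Delta)$ has a flat hermitian metric, unique up to a constant factor. Let $1_\Delta$ be the canonical rational section, and put
\[
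g_\Delta=\log\|1_\Delta\|^2,\qquad\omega_\Delta=\partial g_\Delta.
\]
If $\varphi$ is a local equation of $\Delta$, then $g_\Delta-\log|\varphi|^2$ is pluriharmonic and $\omega_\Delta-d\varphi/\varphi$ is holomorphic. Thus $\omega_\Delta$ is a closed rational $1$-form with residue divisor $\Delta$ (see also \cite{Per22}). By uniqueness, $\Delta\mapsto\omega_\Delta$ is additive and commutes with pullback by morphisms of smooth projective varieties whose image is not in $\Supp\Delta$. On a singular variety we define $\omega_\Delta$ using any resolution.

\begin{definition}
A \emph{system of rank $r$} on $X$ is a tuple $D_0,\dots,D_r$ of numerically equivalent effective divisors whose differences $\Delta_i=D_i-D_0$, $1\le i\le r$, are linearly independent on the normalization of $X$. Its \emph{lattice} is $\Lambda=\bigoplus_i\bZ\Delta_i$. Write $\omega_i=\omega_{\Delta_i}$. The system, or its lattice, is \emph{nondegenerate} if
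\[
\omega_1\wedge\dots\wedge\omega_r\ne0.
\]
The system is \emph{resolved} if $X$ is smooth and $\bigcap_iD_i=\emptyset$.
\end{definition}

Every subgroup of $\Lambda$ is the lattice of a system with the same total support: given a basis $\Delta_i'$, take $D_0'$ to be a large multiple of $\sum D_i$ and set $D_i'=D_0'+\Delta_i'$. Nondegeneracy says that the map from $\bC(X)\otimes\Lambda$ to rational $1$-forms is injective, so it passes to subgroups.

Any system can be \emph{resolved}, as follows. By Hironaka's theorem there is a birational morphism $\pi:X'\to X$, with $X'$ smooth, such that $E=\pi^*(\bigcap D_i)$ is a divisor and $\pi^*\sum D_i$ has simple normal crossings support. The divisors $\pi^*D_i-E$ form a resolved system with lattice $\pi^*\Lambda$.

For $a=(a_0,\dots,a_r)\in\bZ_{\ge0}^{r+1}$, write $|a|=\sum a_i$ and $D_a=\sum a_iD_i$.

\begin{lemma}\label{lem:monomials}
Let $D_0,\dots,D_r$, $r\ge1$, be a nondegenerate system on $X$. For every $m\ge1$ there are $\binom{m+r}{r}$ linearly independent sections $f_a\in H^0(X,H+mD_0)$, indexed by $|a|=m$, with $\dv f_a\ge D_a$.
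\end{lemma}

\begin{proof}
Let $n=\dim X$, and let $D_0',\dots,D_r'$ be the resolved system on $\pi:X'\to X$. Put $U=X'(\bC)\setminus\bigcup D_i'$, $g_i=g_{\pi^*\Delta_i}$ and $g_0=0$. The map
\[
g=(g_1,\dots,g_r):U\to\bR^r
\]
is proper. Indeed, a point outside $U$ lies on some $D_i'$ and off some $D_j'$, and $g_i-g_j$ tends to $-\infty$ there.

We claim that $g(U)$ is dense. Let $\kappa$ be a K\"ahler form on $X'$ and let $\Omega=\omega_1\wedge\dots\wedge\omega_r$. For $\phi\in C_c^\infty(\bR^r)$, set
\[
I(\phi)=\int_Ug^*(\phi\,dy_1\wedge\dots\wedge dy_r)\wedge\Omega\wedge\kappa^{n-r}
=\int_U(\phi\circ g)\,\overline\Omega\wedge\Omega\wedge\kappa^{n-r},
\]
where we used $dg_i=\omega_i+\overline\omega_i$. If $\int\phi=0$, then $\phi\,dy_1\wedge\dots\wedge dy_r$ has a compactly supported primitive. As $g$ is proper and $\Omega\wedge\kappa^{n-r}$ is closed, Stokes' theorem then gives $I(\phi)=0$. Hence $I(\phi)=C\int\phi$ for a constant $C$. We have $C\ne0$, because $\overline\Omega\wedge\Omega\wedge\kappa^{n-r}$ is a nonzero constant times $|\Omega|^2\kappa^n$. So the support of every bump function meets $g(U)$, which proves the claim.

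At each $x\in X'(\bC)$, choose local coordinates $z_1,\dots,z_n$ centered at $x$ such that $\pi^*\sum D_i$ is supported in $z_1\cdots z_n=0$. Then $\pi^*\Delta_i$ has a local equation $\prod_lz_l^{e_{il}}$, and
\[
g_i=\sum_le_{il}\log|z_l|^2+O(1)
\]
near $x$. If the matrix $(e_{il})$ had rank less than $r$ at every $x$, then by compactness $g(U)$ would lie within bounded distance of finitely many hyperplanes. This contradicts the claim, so we can fix $x$ where the rank is $r$.

Let $s_i$ be the canonical section of $\cO(D_i)$. By \eqref{eq:H} there is a section $\tau_a\in H^0(X,H+mD_0-D_a)$ that does not vanish at $\pi(x)$. Put
\[
f_a=s_0^{a_0}\cdots s_r^{a_r}\,\tau_a.
\]
Near $x$, the divisor of $\pi^*f_a$ is $m\pi^*D_0+\sum_{i\ge1}a_i\pi^*\Delta_i$. So in a local frame $\pi^*f_a$ is a unit times a monomial in $z$. Since $(e_{il})$ has rank $r$, distinct $a$ give distinct monomials. Comparing terms of lowest degree shows that the $f_a$ are linearly independent.
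\end{proof}

The second lemma describes a minimal failure of nondegeneracy.

\begin{lemma}\label{lem:descent}
Let $D_0,\dots,D_r$ be a resolved system on $X$, with $X(k)\ne\emptyset$. Suppose that its lattice $\Lambda$ is degenerate and that all subgroups of smaller rank are nondegenerate. Then there are a surjective morphism $\sigma:X\to W$ with $\dim W<r$, a system $G_0,\dots,G_r$ on $W$, and an integer $e\ge1$ such that $\sigma^*G_i=eD_i$.
\end{lemma}

\begin{proof}
We first construct $\sigma$. Multiplying all the $D_i$ by a suitable $e$, we may assume that the classes of $\Lambda$ lie in $\Pic^0(X)$ and that their Zariski closure $Q$ is connected, hence an abelian subvariety. Let $B$ be the dual of $Q$. The composite $\alpha:X\to\Alb(X)\to B$ induces the inclusion $\Pic^0(B)=Q\subset\Pic^0(X)$. Thus $\cO(D_i-D_0)\cong\alpha^*\cL_i$ with $\cL_i\in\Pic^0(B)$, for $0\le i\le r$.

The canonical sections of the $D_i$ have no common zero, so they make $\cO(-D_0)$ a subbundle of $\alpha^*\bigoplus\cL_i$. This defines a morphism $\sigma$ from $X$ to the $\bP^r$-bundle of lines in $\bigoplus\cL_i$ over $B$. The coordinate hyperplanes of this bundle are numerically equivalent and pull back to the $D_i$. Let $G_i$ be their restrictions to $W=\sigma(X)$. They form a system, since $\sigma$ factors through the normalization of $W$.

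To bound $\dim W$ we work over $\bC$. By hypothesis $\omega_1,\dots,\omega_{r-1}$ are independent over $\bC(X)$, and there is a relation
\begin{equation}\label{eq:relation}
u_1\omega_1+\dots+u_r\omega_r=0,\qquad u_i\in\bC(X),\quad u_r=1.
\end{equation}
The $u_i$ are linearly independent over $\bQ$. Otherwise $\sum u_i\otimes\Delta_i$ would lie in $\bC(X)\otimes\Lambda'$ for a subgroup $\Lambda'$ of rank $r-1$, which would then be degenerate. Differentiating \eqref{eq:relation} gives $\sum_{i<r}du_i\wedge\omega_i=0$. Wedging with all but one of $\omega_1,\dots,\omega_{r-1}$ shows that every $du_i$ lies in the span of these $r-1$ forms. So the rational map $u=(u_1,\dots,u_r)$ has image of dimension at most $r-1$.

Choose $x\in X(\bC)$ very general. Then $x\notin\bigcup D_i$, the map $u$ is defined at $x$, the numbers $u_i(x)$ are linearly independent over $\bQ$, and the fiber of $\sigma$ through $x$ has dimension $\dim X-\dim W$. Let $F$ be the closure of a component through $x$ of the fiber of $u$. Then $\dim F\ge\dim X-r+1$, so it suffices to show that $\sigma(F)$ is a point.

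Pull \eqref{eq:relation} back to a resolution $\widetilde F$ of $F$ and take residues. This gives
\[
\sum_iu_i(x)\,\Delta_i|_{\widetilde F}=0.
\]
The divisors $\Delta_i|_{\widetilde F}$ have integer coefficients, so they are all zero. Hence $\Pic^0(B)\to\Pic^0(\widetilde F)$ kills a Zariski dense subgroup and is the zero map. By duality, $\alpha$ is constant on $F$. Moreover, the divisors $D_i|_{\widetilde F}$ are equal and have no common point, so they are zero. Thus $\sigma$ maps the complete variety $F$ into the complement of the coordinate hyperplanes in a single $\bP^r$. This complement is affine, so $\sigma(F)$ is a point.
\end{proof}

\section{Proofs of Theorems \ref{thm:height} and \ref{thm:count}}\label{sec:proofs}

Call a generic sequence $(P_j)$ \emph{integral} for a system if $N_{D_i,S}(P_j)=O(1)$ for all $i$. By the height machine, it is then integral for every system supported in $\bigcup D_i$, and its lift is integral for the resolved system. The next lemma is the only place where the Subspace Theorem is applied.

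\begin{lemma}\label{lem:main}
Let $D_0,\dots,D_r$, $r\ge1$, be a nondegenerate system on $X$ with an integral generic sequence, and let $Y\subsetneq X$ be a closed subscheme.
\begin{enumerate}
\item[(a)] If $\dim Y\le r-2$, then $N(Y)=0$.
\item[(b)] Let $w\in S$ satisfy $\lambda_w(D_i)=0$ for all $i$. If $\dim Y\le r-1$, or if $Y\cap D_1\cap\dots\cap D_r=\emptyset$, then $\lambda_w(Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=h(D_0)$ and $L=H+mD_0$. By (H2), (H3) and integrality,
\begin{equation}\label{eq:weights}
\sum_{v\in S}\lambda_v(D_a)=m\delta\quad\text{for }|a|=m,\qquad h(L)=h(H)+m\delta.
\end{equation}
Let $V\subset H^0(X,L)$ be the span of the $q=\binom{m+r}r$ sections $f_a$ of Lemma \ref{lem:monomials}. Fix $t\ge1$, and let $V'\subset V$ consist of the sections that vanish on $tY$. Its codimension $c$ is at most $h^0(tY,L)$. In both parts we let $m\to\infty$ with $t$ fixed.

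(a) Here $c=O(m^{r-2})$, so $cm=o(q)$. Given $v\in S$, list the $f_a$ in order of increasing $\lambda_v(D_a)$. Gaussian elimination gives a basis $\mathcal B_v$ of $V'$ whose members, expanded in this order, begin with distinct $f_a$. A member $f$ beginning with $f_a$ vanishes on the intersection of $D_a$ and all later $D_b$, so $\lambda_v(f)\ge\lambda_v(D_a)$ by (H1). Only $c$ indices $a$ are left out, and each has $\lambda_v(D_a)\le m\delta$. Lemma \ref{lem:subspace}, applied to $V'$ and $T=tY$, together with \eqref{eq:weights}, gives
\[
qm\delta-|S|\,cm\delta\le(q-c)\bigl(h(H)+m\delta-tN(Y)\bigr).
\]
Therefore $tN(Y)\le h(H)+|S|\,cm\delta/(q-c)$, and in the limit $tN(Y)\le h(H)$. Since $t$ is arbitrary, $N(Y)=0$.

(b) Here $c=O(m^{r-1})=o(q)$, by Lemma \ref{lem:growth} in the second case. For $v\ne w$, let $\mathcal B_v$ consist of the $f_a$. Let $\mathcal B_w$ be a basis of $V$ containing a basis of $V'$. The place $w$ contributes nothing to the sum in \eqref{eq:weights}, so Lemma \ref{lem:subspace}, applied to $V$ and $T=\emptyset$, gives
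\[
qm\delta+(q-c)\,t\lambda_w(Y)\le q\bigl(h(H)+m\delta\bigr).
\]
In the limit $t\lambda_w(Y)\le h(H)$, and so $\lambda_w(Y)=0$.
\end{proof}

Part (b) also shows, by induction, that the nondegeneracy hypothesis always holds.

\begin{lemma}\label{lem:nondeg}
A system that admits an integral generic sequence is nondegenerate.
\end{lemma}

\begin{proof}
We use induction on the rank $r$, for all varieties at once. The case $r=0$ is trivial. Suppose that a system of rank $r$ is a counterexample, and resolve it. By induction, Lemma \ref{lem:descent} applies. The sequence $\sigma(P_j)$ is generic in $W$, and it is integral for the $G_i$ by functoriality of heights. Resolving the system on $W$, we obtain a resolved system $D_0,\dots,D_r$ with an integral generic sequence on a variety, again called $X$, with
\[
1\le\dim X\le r-1.
\]
(The dimension is positive because $\Delta_1\neq0$.) Let $\Lambda$ be its lattice, and define $\lambda_v$ and $h$ using any big divisor on $X$.

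By induction $D_0,\dots,D_{r-1}$ is nondegenerate, so Lemma \ref{lem:monomials} and restriction to $H$ give
\[
\binom{m+r-1}{r-1}\le h^0(X,H+mD_0)\le h^0(X,mD_0)+O(m^{\dim X-1}).
\]
Hence $D_0$ is big. By (H2), (H3) and integrality, $\lambda_w(D_0)>0$ for some $w\in S$. On the other hand, $\min_i\lambda_w(D_i)=0$, since $\bigcap D_i=\emptyset$. So the homomorphism $\lambda_w:\Lambda\to\bR$ is nonzero, and its kernel $\Lambda'$ has rank $s<r$.

Choose a system with lattice $\Lambda'$ and total support $\bigcup D_i$. Resolve it by $\pi:X'\to X$ to get $D_0',\dots,D_s'$. This system is nondegenerate by induction. The numbers $\lambda_w(D_i')$ are equal and their minimum is zero, so they all vanish.

The group $\lambda_w(\Lambda)\subset\bR$ has rank $r-s$. It lies in the group generated by the numbers $\lambda_w(E)$, where $E$ runs over the components of $\pi^*\sum D_i$. So there are $r-s$ distinct components with $\lambda_w(E)>0$. Their intersection $Y$ has $\lambda_w(Y)>0$ by (H1), and in particular is nonempty. As the components cross normally,
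\[
0\le\dim Y=\dim X-(r-s)\le s-1.
\]
This contradicts Lemma \ref{lem:main}(b) for the system $D_0',\dots,D_s'$.
\end{proof}

We return to the general setup. Replacing the $D_i$ by positive multiples changes neither their supports nor the integrality of $R$. So we may assume that $D_0,\dots,D_n$ is a system of rank $n$. Both theorems are trivial unless $R$ is Zariski dense. In that case $R$ contains generic sequences, all of them integral, and the system is nondegenerate by Lemma \ref{lem:nondeg}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
If the theorem fails, then $R$ contains a generic sequence with $N(Y)\ge\varepsilon$. This contradicts Lemma \ref{lem:main}(a) with $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
If the theorem fails, then $R$ contains a generic sequence with $\sum_{v\in S}\lambda_v(Y)+N(Y)\ge\varepsilon$. Since $N(Y)=0$ by Lemma \ref{lem:main}(a), we have $\lambda_w(Y)>0$ for some $w\in S$. Let $Y'$ be the intersection of $Y$ with all the $D_i$ for which $\lambda_w(D_i)>0$. Then $\lambda_w(Y')>0$ by (H1), so $Y'$ is nonempty.

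By the hypothesis on $Y$, at least two of the divisors must have $\lambda_w(D_i)=0$. Renumber so that those with this property are $D_0,\dots,D_r$, where $r\ge1$. Their lattice is a subgroup of the original one, so they form a nondegenerate system. Moreover,
\[
Y'\cap D_1\cap\dots\cap D_r=Y\cap D_1\cap\dots\cap D_n=\emptyset.
\]
Lemma \ref{lem:main}(b) gives $\lambda_w(Y')=0$, a contradiction.
\end{proof}

Finally, we explain why independence must be tested on the normalization.

\begin{example}\label{ex:node}
Let $C$ be the nodal cubic over $\bQ$ obtained from $\bP^1$, with coordinate $z$, by identifying $0$ and $\infty$. For $c=1,2,3$, let $E_c$ be the effective Cartier divisor supported at the node with local equation $\varphi_c=z/(1+cz^2)$. Each has degree $2$. A product $\prod\varphi_c^{a_c}$ is a unit at the node only if it takes the same finite nonzero value at $0$ and $\infty$. This forces $a_1+a_2+a_3=0$ and $2^{a_2}3^{a_3}=1$. So the $E_c$ are independent Cartier divisors, although each pulls back to $[0]+[\infty]$ on $\bP^1$.

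On $X=C\times\bP^1$ take the three divisors $E_c\times\bP^1$, and let $Y$ be the point $(1,0)$, which lies on none of them. Let $S=\{2,\infty\}$. The points
\[
P=\bigl(2^a,\ b(2^a-1)\bigr),\qquad a,b\in\bZ,\quad1\le b\le a,
\]
form a Zariski dense integral set. They satisfy $N_{Y,S}(P)=a\log2+O(1)$, while $h_A(P)=O(a)$ for ample $A$. So the conclusions of both theorems fail for small $\varepsilon$.
\end{example}

\end{document}
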